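\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\partial}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Contact connected sums and periodic Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Boothby--Wang manifolds are prime among Liouville fillable contact manifolds. If the connected sum of two such fillable manifolds admits a contact form whose Reeb flow is a free circle action, then one of the two fillings is $\ZZ_2$-acyclic and has vanishing symplectic homology. No condition on Chern classes, indices or fundamental groups is needed. We also obstruct periodic Reeb flows with exceptional orbits. It follows that Brieskorn spheres are not closed under contact connected sum in any dimension $2n-1\geq 5$, which was previously known in dimension five.
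\end{abstract}

\section{Introduction}

A contact form on a closed connected manifold is called \emph{periodic} if its Reeb flow is a circle action, and \emph{Zoll} if this action is free. Zoll manifolds are the prequantization bundles of Boothby and Wang \cite{BW}, while the links of weighted homogeneous singularities are the standard periodic examples. This paper is about the question whether such a contact manifold can be a nontrivial contact connected sum.

In dimension at least five, smooth topology does not decide this. For instance, the link of the cone over a smooth cubic surface is Zoll and diffeomorphic to a connected sum of six copies of $S^2\times S^3$. The obstructions known to us are the following:
\begin{itemize}
\item In dimension three, a periodic Reeb flow is a Seifert fibration with nonzero Euler number, so the manifold is irreducible.
\item Geiges and Zehmisch \cite{GZ} find a contractible Reeb orbit on a connected sum, under topological assumptions on the summands. This excludes periodic flows without contractible orbits, but no periodic flow on a simply-connected manifold.
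\item Buck and Zehmisch \cite{BZ} use the mean Euler characteristic, as computed by Kwon and van Koert \cite{KvK}, to find infinitely many sums of Brieskorn $5$-spheres which are not Brieskorn. In higher dimensions, their method only excludes Brieskorn manifolds with pairwise coprime exponents.
\end{itemize}

We use a module structure instead of a numerical invariant. Let $W$ be a Liouville domain of dimension $2n\geq 4$ with boundary $\Sigma$. All coefficients are in $\ZZ_2$. The part of the Rabinowitz--Floer homology of $\Sigma$ with non-positive action is a ring $SH^{\leq 0}(\Sigma)$, which acts on the positive symplectic homology $SH^{>0}(W)$. Neither the ring nor the module depends on the contact form.

\begin{prop}\label{prop_intro}
If $\Sigma$ is connected and admits a Zoll contact form, then there is a nonzero class of odd degree in $SH^{>0}(W)$ which lies in every nonzero $SH^{\leq 0}(\Sigma)$-submodule.
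\end{prop}

For a boundary connected sum, on the other hand, this module differs from a direct sum by a single generator. Comparing the two descriptions gives our main result.

\begin{thm}\label{thm_zoll}
Let $V$ be a Liouville domain of dimension $2n\geq4$, not necessarily connected, whose boundary has two components $\Sigma_1$ and $\Sigma_2$. Suppose that the contact connected sum $\Sigma_1\#\Sigma_2$ admits a Zoll contact form. Then $V=W_1\sqcup W_2$ with $\dd W_i=\Sigma_i$, and for at least one $i$,
\[
 H^*(W_i;\ZZ_2)\cong\ZZ_2\qquad\text{and}\qquad SH(W_i)=0 .
\]
In particular, this $\Sigma_i$ is a $\ZZ_2$-homology sphere.
\end{thm}

The exception is necessary, as $W_i$ can always be a ball. The theorem applies in particular to complements of smooth ample divisors, whose boundaries are Zoll. Such a complement is never a boundary connected sum of two domains which both have nonzero reduced $\ZZ_2$-homology.

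For flows with exceptional orbits, we need a grading. If $\pi_1(\Sigma)=0$ and $c_1(\Sigma)=0$, a periodic Reeb flow has a Maslov index $I\in\ZZ$, which is half the mean index of a principal orbit.

\begin{thm}\label{thm_periodic}
For $i=1,2$, let $W_i$ be a simply-connected Liouville domain with connected, simply-connected boundary $\Sigma_i$, such that $c_1(W_i)=0$ and $SH(W_i)\neq0$. Suppose that $\Sigma_1\#\Sigma_2$ admits a periodic contact form. Then every periodic contact form on $\Sigma_1$, $\Sigma_2$ or $\Sigma_1\#\Sigma_2$ has $I>0$.
\end{thm}

For Brieskorn manifolds $\Sigma(a)=\Sigma(a_0,\ldots,a_n)$, this covers the dimensions left open in \cite{BZ}.

\begin{cor}\label{cor_brieskorn}
Let $n\geq3$ and let all exponents be at least two. Then $\Sigma(a)\#\Sigma(b)$ admits no Zoll contact form. If $\sum_j 1/a_j\leq1$, it admits no periodic contact form at all. In particular, in every dimension $2n-1\geq5$, there are infinitely many pairwise non-contactomorphic sums of two Brieskorn spheres which are not contactomorphic to any Brieskorn manifold.
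\end{cor}

Two cases are not decided here: summands without a Liouville filling, and flows with exceptional orbits when all Maslov indices are positive.

The proofs rely on several earlier ideas. The action of Hamiltonian loops on Floer homology is due to Seidel \cite{Seidel} and was carried over to open manifolds by Ritter \cite{Ritter}. Uebele \cite{Uebele} applied it to a periodic Reeb flow and showed, under index assumptions, that the principal orbit is invertible in Rabinowitz--Floer homology. Gathercole and Simeonov \cite{GS} extended this to positively monotone orbifold divisor complements. We use the same technique, but only in narrow action windows, where no index assumption is needed. The pairing in Section~\ref{sec_socle} is a filtered form of the Poincar\'e duality of \cite{CHO}. Idempotents were used to detect boundary connected sums by McLean \cite{McLean}. Finally, the algebraic model for Theorem~\ref{thm_zoll} is the fact that a nontrivial fiber product of Artinian local rings over their residue field is not Gorenstein, see e.g.\ \cite{AAM}.

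Section~\ref{sec_background} collects the facts on symplectic homology that we use and applies them to a $1$-handle. Section~\ref{sec_main} proves Proposition~\ref{prop_intro} and both theorems. Section~\ref{sec_examples} contains the proof of Corollary~\ref{cor_brieskorn} and some examples.

\section{Module structures on symplectic homology}\label{sec_background}

\subsection{Definitions and exact triangles}\label{sec_triangles}

We work in the framework of Cieliebak and Oancea \cite{CO}. It assigns groups
\[
 SH^\heartsuit(X),\quad SH^\heartsuit(X,X'),\qquad \heartsuit\in\{\varnothing,\,<0,\,\leq0,\,=0,\,\geq0,\,>0\},
\]
to a filled Liouville cobordism $X$ and to a pair of such cobordisms. They are limits of groups $SH^{(a,b)}$ in finite action windows, first inverse as $a\to-\infty$ and then direct as $b\to\infty$. The boundary $\Sigma$ of a Liouville domain $W$ is viewed as a trivial cobordism filled by $W$. Thus $SH(\Sigma)$ is the $\bigvee$-shaped symplectic homology, or Rabinowitz--Floer homology, of \cite{CFO}.

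We grade by the Conley--Zehnder index minus $n$, so that the product has degree zero. Up to and including Section~\ref{sec_proof_zoll}, degrees are only taken modulo two, which requires no assumption on $c_1$. We use the following results.

\begin{enumerate}[(A)]
\item There are exact triangles
\begin{gather*}
 SH^{\leq0}\to SH\to SH^{>0},\qquad SH^{<0}\to SH^{\leq0}\to SH^{=0},\\
 SH^{<0}\to SH\to SH^{\geq0},\qquad SH^{=0}\to SH^{\geq0}\to SH^{>0},\\
 SH^\heartsuit(X,X')\to SH^\heartsuit(X)\to SH^\heartsuit(X'),
\end{gather*}
with connecting maps of degree $-1$. The last map is the transfer map. It is functorial, and the first four triangles are compatible with the fifth. Moreover, $SH_*^{=0}(X,X')\cong H^{-*}(X,X')$ naturally. See \cite[Section~1]{CO}.
\item For Liouville domains $V\subset W$, we have $SH^{<0}(W)=SH^{<0}(W,V)=0$. For any $X$, we have $SH^{>0}(X,\dd^+X)=0$. In each case there are no generators with the given action.
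\item If $W$ arises from $V$ by attaching a subcritical handle, then $SH(W,V)=0$ \cite{Cieliebak}. If $X$ is the cobordism between $\dd V$ and $\dd W$, then the transfer map $SH(X)\to SH(\dd W)$ is an isomorphism \cite[Section~9]{CO}.
\end{enumerate}

By (A) and (B), transfer identifies $SH^{>0}(X)$ with $SH^{>0}(\dd^+X)$, and in particular $SH^{>0}(W)$ with $SH^{>0}(\Sigma)$. We also get exact triangles
\begin{gather}
 H^{-*}(W)\longrightarrow SH_*(W)\longrightarrow SH_*^{>0}(W),\label{eq_taut}\\
 H^{-*}(W,\Sigma)\longrightarrow SH_*(W)\longrightarrow SH_*^{\geq0}(\Sigma),\label{eq_pair}
\end{gather}
where the first map in \eqref{eq_pair} factors through $H^{-*}(W)$.

\subsection{Products and action windows}

The pair-of-pants product is constructed in \cite[Section~10]{CO}. It comes from chain maps under which the action is subadditive, up to an arbitrarily small error. Hence it induces maps
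\begin{equation}\label{eq_product}
 SH^{(a,b)}(X)\otimes SH^{(a',b')}(X)\longrightarrow SH^{(\max\{a+b',\,a'+b\},\,b+b')}(X).
\end{equation}
It is associative, commutative and compatible with transfer maps. The chain homotopies proving this respect the action as well, so these properties hold for the maps \eqref{eq_product}. On $SH^{=0}$, the product is the cup product.

It follows that $SH^{\leq0}(X)$ is a unital ring and that $SH^{\geq0}(X)$ and $SH^{>0}(X)$ are modules over it. Transfer maps respect these structures. Also, the first map in \eqref{eq_taut} is a unital ring homomorphism.

\subsection{Attaching a $1$-handle}

Let $W$ arise from a Liouville domain $V$ of dimension $2n\geq4$ by attaching a $1$-handle, and let $\Sigma=\dd W$. We allow the boundary to be pushed outwards in the completion afterwards. Up to a constant factor, it can then carry any given contact form for its contact structure. Let
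\[
 t\colon SH^{>0}(W)\longrightarrow SH^{>0}(V)
\]
be the transfer map.

\begin{lem}\label{lem_handle}
\begin{enumerate}[(i)]
\item The kernel of $t$ is concentrated in even degree, and the cokernel has dimension at most one.
\item If $V$ is connected, then $\ker t\neq0$.
\item There is an $SH^{\leq0}(\Sigma)$-module structure on $SH^{>0}(V)$ for which $t$ is linear. If $V=W_1\sqcup W_2$, then both summands $SH^{>0}(W_i)$ are submodules.
\end{enumerate}
\end{lem}

\begin{proof}
By (B) and (C), the connecting map
\[
 SH_*^{>0}(W,V)\longrightarrow SH^{=0}_{*-1}(W,V)\cong H^{1-*}(W,V)
\]
is an isomorphism. So $SH^{>0}(W,V)$ is spanned by one class $e$ of degree zero, and (i) follows from the triangle of the pair $(W,V)$.

If $V$ is connected, then $H^1(W,V)\to H^1(W)$ is injective. By naturality, the image of $e$ in $SH^{>0}(W)$ is sent to a nonzero class by the connecting map of \eqref{eq_taut}. This image lies in $\ker t$, which proves (ii).

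For (iii), let $X$ be the cobordism between $\dd V$ and $\Sigma$. The transfer map $SH^\heartsuit(X)\to SH^\heartsuit(\Sigma)$ is an isomorphism for $\heartsuit=\varnothing$ by (C), and for $\heartsuit={>0}$ by (B). By the five lemma, it is a ring isomorphism for $\heartsuit={\leq0}$. We obtain a ring homomorphism
\[
 SH^{\leq0}(\Sigma)\cong SH^{\leq0}(X)\longrightarrow SH^{\leq0}(\dd V),
\]
and we use it to let $SH^{\leq0}(\Sigma)$ act on $SH^{>0}(\dd V)\cong SH^{>0}(V)$. By functoriality, $t$ is identified with the transfer map $SH^{>0}(X)\to SH^{>0}(\dd V)$, so it is linear. If $V$ is disconnected, every Floer curve in its completion lies in one component. Hence the action of $SH^{\leq0}(\dd V)$ preserves both summands.
\end{proof}

\section{Consequences of a periodic Reeb flow}\label{sec_main}

In this section, $W$ is a Liouville domain whose boundary $\Sigma$ is connected and has a periodic Reeb flow $g_t$. We scale the Liouville form so that the principal orbits have period one. All periods then lie in $\frac1q\ZZ$ for some integer $q\geq1$, and we take $q=1$ in the Zoll case.

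For $a,b,T\in\frac1q\ZZ$ and small $\epsilon>0$, write
\[
 SH^{[a,b]}=SH^{(a-\epsilon,b+\epsilon)},\qquad SH^{=T}=SH^{[T,T]},
\]
and similarly $SH^{\leq T}$, $SH^{<T}$ and $SH^{\geq T}$. The lower end $a-\epsilon$ can be moved to $a-\frac1q+\epsilon$ without changing the group. We do this whenever we apply \eqref{eq_product}.

The orbits of period $T$ form a Morse--Bott family, parametrized by the fixed point set $\Sigma_T$ of $g_T$. Therefore $SH^{=T}(\Sigma)\cong H_*(\Sigma_T)$, up to a degree shift on each component, see e.g.\ \cite[Section~5]{KvK}. We denote by
\[
 \bar s\in SH^{=1}(\Sigma)\cong SH^{=1}(W)
\]
the fundamental class of $\Sigma_1=\Sigma$.

\subsection{Rotation in a narrow action window}

The next lemma is a low-energy version of the relation between the Seidel map and the product in \cite{Seidel,Ritter,Uebele}. Compare also \cite[Section~7]{GS}.

\begin{lem}\label{lem_rotation}
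The class $\bar s$ has even degree, and multiplication by $\bar s$ is an isomorphism $SH^{=T}(\Sigma)\to SH^{=T+1}(\Sigma)$ for every $T\in\frac1q\ZZ$.
\end{lem}

\begin{proof}
Let $r$ be the radial coordinate on $(0,\infty)\times\Sigma\subset\widehat W$. On this set, $g_t$ is the Hamiltonian flow of $r-1$. Fix $T$ and a large irrational number $\mu$. Let $H$ be a smoothing of the function which equals $\mu|r-1|$ for $r\geq\frac14$ and is constant elsewhere. The corner at $r=1$ is rounded on $\{|r-1|<\delta\}$. Let $L$ be a non-decreasing function of $r$ which equals $r-1$ for $r\geq\frac13$ and is constant for $r\leq\frac14$.

The Hamiltonians $H$, $H+L$, $2H$ and $2H+L$ are all $\bigvee$-shaped. Their orbits with action of absolute value at most $|T|+2$ lie near $r=1$. For small $\delta$, each of these Hamiltonians computes the groups in the statement. The action of an orbit of $h(r)$ is $rh'(r)-h(r)$. So the map $\gamma(t)\mapsto g_t\gamma(t)$ takes the orbits of $H$ near $r=1$ to those of $H+L$ and raises the action by exactly one. The same holds for $2H$ and $2H+L$.

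Let $\mathcal P$ be the pair-of-pants. Choose a closed one-form $\beta$ on $\mathcal P$ which equals $dt$ on the two inputs and $2\,dt$ on the output. Choose also a map $\tau\colon\mathcal P\to\RR/\ZZ$ which equals $t$ on the first input and on the output, and vanishes on the second input. The Hamiltonian one-forms
\[
 K=H\otimes\beta\qquad\text{and}\qquad K'=H\otimes\beta+L\otimes d\tau
\]
have zero curvature. They define the products
\[
 HF(H)\otimes HF(H)\to HF(2H),\qquad HF(H+L)\otimes HF(H)\to HF(2H+L).
\]
We take the almost complex structure to be cylindrical and $g_t$-invariant on $U=\{\frac12\leq r\leq\frac34\}$ and on $\{r\geq\frac54\}$. The small perturbations needed for nondegeneracy and transversality are made between these two regions. For $K'$, we use the perturbations for $K$ transported by $g_\tau$.

Consider the cylinders and pairs-of-pants which define the narrow window groups and the products $SH^{=0}\otimes SH^{=T}\to SH^{=T}$ and $SH^{=1}\otimes SH^{=T}\to SH^{=T+1}$. Their energies tend to zero with $\delta$ and the size of the Hamiltonian perturbations. We claim that they eventually lie in $\{r>\frac12\}$.

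This is the usual crossing energy argument, cf.\ \cite{Hein}. If the claim fails, there are solutions $u_\nu$ with energy tending to zero and points $z_\nu$ with $r(u_\nu(z_\nu))=\frac58$. The equation in $U$ does not depend on $\nu$. By the mean value inequality, $du_\nu$ minus the Hamiltonian term tends to zero uniformly on the preimage of any compact set in the interior of $U$. The Hamiltonian vector fields are tangent to the level sets of $r$. Hence $r\circ u_\nu\to\frac58$ on the ball of any fixed radius about $z_\nu$, in a metric with cylindrical ends. For a large radius, this ball contains a full circle of an end. A subsequence of these circles converges to a one-periodic orbit in $U$. There is no such orbit, because all four Hamiltonians have irrational slope on $U$. This proves the claim.

For curves in $\{r>\frac12\}$, the assignment $u(z)\mapsto g_{\tau(z)}u(z)$ is a bijection from solutions for $K$ to solutions for $K'$. The same holds for cylinders, with $\tau=t$. We get isomorphisms
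\[
 S\colon SH^{=0}(\Sigma)\to SH^{=1}(\Sigma),\qquad S'\colon SH^{=T}(\Sigma)\to SH^{=T+1}(\Sigma)
\]
with $S'(x\cdot y)=S(x)\cdot y$. Setting $x=1$ shows that multiplication by $S(1)$ is an isomorphism.

The unit is the class of top degree for the Morse--Bott family of constant orbits, and $S$ preserves relative degrees within the family. Hence $S(1)=\bar s$. Finally, a loop of symplectic matrices changes the Conley--Zehnder index by an even number.
\end{proof}

\subsection{Lifting the principal class}

We say that $x\in SH^{\leq N}(W)$ \emph{lifts} $\bar s^N$ if its image in $SH^{=N}(W)$ is $\bar s^N$. We always take lifts to be homogeneous. For complements of divisors, lifts of $\bar s$ are known as Borman--Sheridan classes, see \cite{Tonkonog}.

\begin{lem}\label{lem_lift}
If the flow is Zoll, then $\bar s$ has a lift $s\in SH^{\leq1}(W)$.
\end{lem}

\begin{proof}
There are no periods between $0$ and $1$. So we have to show that $\bar s$ is killed by the connecting map $\dd\colon SH^{=1}(W)\to H^*(W)$. The map from symplectic homology to $S^1$-equivariant symplectic homology is induced by a filtered chain map \cite{BO}, so it commutes with connecting maps. On the constant orbits, it is the inclusion
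\[
 H^*(W)\longrightarrow H^*(W)\otimes H_*(BS^1).
\]
On the orbits of period one, where the circle acts freely, it is the projection $H_*(\Sigma)\to H_*(\Sigma/S^1)$. The second map kills the fundamental class of $\Sigma$ for dimension reasons. Since the first map is injective, $\dd\bar s=0$.
\end{proof}

\begin{lem}\label{lem_powers}
Let the flow be periodic, and suppose that $x$ lifts $\bar s^N$ for some $N\geq1$.
\begin{enumerate}[(i)]
\item For every $k\geq0$, multiplication by $x^k$ is an isomorphism $SH^{\geq0}(\Sigma)\to SH^{\geq kN}(\Sigma)$ of modules over $SH^{\leq0}(\Sigma)$.
\item If $SH(W)\neq0$, then the powers $x^k$, $k\geq0$, are linearly independent in $SH(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Transfer $x^k$ to $SH^{\leq kN}(\Sigma)$. By \eqref{eq_product}, multiplication by it maps $SH^{[0,j]}(\Sigma)$ to $SH^{[kN,kN+j]}(\Sigma)$. After choosing a representing cycle, this is induced by a chain map between complexes with finite action filtrations. On the homology of the associated graded complexes, it is multiplication by $\bar s^{kN}$. By Lemma~\ref{lem_rotation} and the five lemma, it is an isomorphism. Now let $j\to\infty$. Linearity follows from associativity and commutativity of the product.

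For (ii), note that $H^0(W,\Sigma)=0$. Hence the image of the first map in \eqref{eq_pair} consists of nilpotent elements. If $SH(W)\neq0$, the unit is therefore nonzero in $SH^{\geq0}(\Sigma)$. By (i), the image of $x^k$ in $SH^{\geq kN}(\Sigma)$ is nonzero. All lower powers have action less than $kN$ and map to zero in this group. So $x^k$ is not a linear combination of lower powers.
\end{proof}

\subsection{The smallest submodule}\label{sec_socle}

Now assume that the flow is Zoll, and abbreviate
\[
 A=SH^{\leq0}(\Sigma),\qquad M=SH^{\geq0}(\Sigma).
\]
Let $\mm$ be the kernel of the ring homomorphism $A\to H^*(\Sigma)\to H^0(\Sigma)=\ZZ_2$, so that $A=\ZZ_2\cdot1\oplus\mm$. Define
\[
 \theta\colon M\longrightarrow H^*(W,\Sigma)\longrightarrow H^{2n}(W,\Sigma)=\ZZ_2
\]
as the connecting map of \eqref{eq_pair}, followed by the projection. It vanishes on classes of even degree. By naturality, its composition with $H^*(\Sigma)=SH^{=0}(\Sigma)\to M$ is evaluation on the fundamental class.

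\begin{lem}\label{lem_pairing}
For every nonzero $y\in M$, there is an $a\in A$ with $\theta(a\cdot y)=1$.
\end{lem}

\begin{proof}
For $j\geq0$, the product \eqref{eq_product} and the functional $\theta$ give a pairing
\begin{equation}\label{eq_pairing}
 SH^{[-j,0]}(\Sigma)\otimes SH^{[0,j]}(\Sigma)\longrightarrow SH^{[0,j]}(\Sigma)\longrightarrow M\stackrel{\theta}{\longrightarrow}\ZZ_2 .
\end{equation}
We claim that it is perfect. Choose Floer complexes $C^{[-j,0]}$ and $C^{[0,j]}$ computing the two factors. Compose the chain level product with a cocycle representing the functional on $SH^{[0,j]}(\Sigma)$. This gives a chain map
\[
 \Phi\colon C^{[-j,0]}\longrightarrow\big(C^{[0,j]}\big)^*.
\]
The product of two generators whose action levels have negative sum is zero in the window $[0,j]$. So $\Phi$ respects the action filtration on the left and the dual filtration on the right. On the homology of the associated graded complexes, it is given by the pairings
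\[
 SH^{=-i}(\Sigma)\otimes SH^{=i}(\Sigma)\longrightarrow H^*(\Sigma)\longrightarrow\ZZ_2,\qquad 0\leq i\leq j.
\]
By Lemma~\ref{lem_rotation}, the ring $\bigoplus_{i\in\ZZ}SH^{=i}(\Sigma)$ is $H^*(\Sigma)[\bar s,\bar s^{-1}]$. Hence each of these pairings is the Poincar\'e pairing of $\Sigma$, which is perfect. By the five lemma, $\Phi$ is a quasi-isomorphism, as claimed.

The pairings \eqref{eq_pairing} are compatible as $j$ varies. Thus
\[
 A=\varprojlim_j SH^{[-j,0]}(\Sigma)\cong\varprojlim_j\big(SH^{[0,j]}(\Sigma)\big)^*=M^*
\]
via $a\mapsto\theta(a\cdot{-})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_intro}]
We may assume that $\Sigma$ carries the Zoll form. Then $SH^{\geq1}(\Sigma)=SH^{>0}(\Sigma)$. So by Lemmas~\ref{lem_lift} and~\ref{lem_powers}, multiplication by $s$ is an $A$-linear isomorphism $M\to SH^{>0}(W)$ of even degree. It is therefore enough to prove the statement for $M$.

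Consider the socle $M_0=\{y\in M\mid\mm y=0\}$, which is a graded subspace. If $y\in M_0$ and $\theta(y)=0$, then $\theta(Ay)=0$, and $y=0$ by Lemma~\ref{lem_pairing}. So $\theta$ is injective on $M_0$. Hence $M_0$ has dimension at most one and lies in odd degree.

Next, we show that every nonzero submodule meets $M_0$ nontrivially. A product of $2n$ elements of $\mm$ vanishes in $H^*(\Sigma)$, so it comes from $SH^{\leq-1}(\Sigma)$. It therefore maps the image of $SH^{[0,j]}(\Sigma)$ in $M$ into the image of $SH^{[0,j-1]}(\Sigma)$, which is zero for $j=0$. So every $y\in M$ is annihilated by a power of $\mm$. If $y\neq0$, let $k\geq0$ be maximal with $\mm^ky\neq0$. Then $\mm^ky$ is a nonzero subspace of $M_0\cap Ay$.

As $\theta\neq0$, the module $M$ is nonzero. Hence $M_0$ is one-dimensional, and its generator lies in every nonzero submodule.
\end{proof}

\subsection{Application to connected sums}\label{sec_proof_zoll}

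\begin{proof}[Proof of Theorem~\ref{thm_zoll}]
Attach a $1$-handle to $V$ with one foot on each boundary component. The resulting domain $W$ is connected, and its boundary $\Sigma$ is the contact connected sum. After pushing out the boundary and rescaling, $\Sigma$ carries a Zoll form of period one.

By Lemma~\ref{lem_handle}, the kernel of $t\colon SH^{>0}(W)\to SH^{>0}(V)$ is a submodule concentrated in even degree. By Proposition~\ref{prop_intro}, it is zero. Lemma~\ref{lem_handle}(ii) now shows that $V$ is disconnected. Every component of a Liouville domain has nonempty boundary, so $V=W_1\sqcup W_2$ as in the statement.

Since $t$ is injective, the submodules $t^{-1}(SH^{>0}(W_1))$ and $t^{-1}(SH^{>0}(W_2))$ intersect trivially. By Proposition~\ref{prop_intro}, one of them is zero, say the first. Then $SH^{>0}(W_1)$ injects into the cokernel of $t$, so
\begin{equation}\label{eq_small}
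 \dim SH^{>0}(W_1)\leq1 .
\end{equation}

By (C), transfer is a ring isomorphism $SH(W)\cong SH(W_1)\times SH(W_2)$. Let $e_1\in SH(W)$ be the idempotent corresponding to $(1,0)$. The class $(1,0)$ comes from $H^0(V)$, so it vanishes in $SH^{>0}(V)$. As $t$ is injective, $e_1$ vanishes in $SH^{>0}(W)$. By \eqref{eq_taut}, it is the image of a class in $H^*(W)$. Since $W$ is connected, this class is nilpotent or invertible. So $e_1$ is $0$ or $1$, which means that
\begin{equation}\label{eq_vanish}
 SH(W_1)=0\qquad\text{or}\qquad SH(W_2)=0 .
\end{equation}

Suppose that $SH(W_1)\neq0$. Then $SH(W)\cong SH(W_1)$ by \eqref{eq_vanish}. This is nonzero, and it is finite-dimensional by \eqref{eq_taut} and \eqref{eq_small}. That contradicts Lemma~\ref{lem_powers}(ii) for the class $s$.

Hence $SH(W_1)=0$. Now \eqref{eq_taut} gives $\dim H^*(W_1)=\dim SH^{>0}(W_1)\leq1$, so $W_1$ is $\ZZ_2$-acyclic. By Lefschetz duality, its boundary is a $\ZZ_2$-homology sphere.
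\end{proof}

\subsection{Flows with exceptional orbits}

We return to a general periodic flow. Assume that $W$ and $\Sigma$ are simply-connected and that $c_1(W)=0$. All groups are then $\ZZ$-graded, and $\bar s$ has degree $2I$.

\begin{lem}\label{lem_degrees}
For $T>0$, the group $SH^{=T}(W)$ is concentrated in the degrees from $2IT-(2n-1)$ to $2IT$. If $T\in\ZZ$, its part of degree $2IT$ is spanned by $\bar s^T$. If $T\notin\ZZ$, its degrees are bounded above by an even integer smaller than $2IT$.
\end{lem}

\begin{proof}
The flow preserves a compatible complex structure on the contact distribution. So, in the trivialization given by a capping disk, the linearized flow along a $T$-periodic orbit is a path of unitary matrices. Up to conjugation and homotopy with fixed endpoints, it is the diagonal path with entries $e^{2\pi i\lambda_jt}$, where $0\leq t\leq1$ and $1\leq j\leq n-1$. The mean index is homogeneous under iteration, so $\sum_j\lambda_j=IT$.

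If $m$ of the $\lambda_j$ are integers, then the component of $\Sigma_T$ containing the orbit has dimension $2m+1$. By the Morse--Bott index formula, its fundamental class has Conley--Zehnder index $1+\sum_j(2\lfloor\lambda_j\rfloor+1)$. Hence the fundamental class and the point class have degrees
\[
 2\sum_j\lfloor\lambda_j\rfloor\qquad\text{and}\qquad 2\sum_j\lceil\lambda_j\rceil-(2n-1),
\]
respectively. This gives both bounds. The first number equals $2IT$ exactly if $m=n-1$. This means that $g_T$ is the identity, i.e.\ $T\in\ZZ$.
\end{proof}

\begin{prop}\label{prop_sign}
Assume that $SH(W)\neq0$.
\begin{enumerate}[(i)]
\item If $I>0$, then $\bigoplus_{k\leq0}SH_k(W)$ is finite-dimensional.
\item If $I\leq0$, then $\bigoplus_{k\leq0}SH_k(W)$ is infinite-dimensional, and the only idempotents in $SH_0(W)$ are $0$ and $1$.
\end{enumerate}
\end{prop}

\begin{proof}
If $I>0$, then by Lemma~\ref{lem_degrees} only finitely many action levels contribute to non-positive degrees. This proves (i).

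Let $I=0$. The levels $0<T<1$ contribute only in degrees at most $-2$, and $H^1(W)=0$. So $SH^{<1}_{-1}(W)=0$, and $\bar s$ has a lift $s$ of degree zero. By Lemma~\ref{lem_degrees} and induction on the action, the powers of $s$ span $SH_0(W)$. They are linearly independent by Lemma~\ref{lem_powers}. Thus $SH_0(W)=\ZZ_2[s]$, which gives (ii) in this case.

Let $I<0$. Then $SH_0^{>0}(W)=0$, so $SH_0(W)$ is spanned by the unit. It remains to lift some power $\bar s^N$. Indeed, the powers of such a lift have non-positive degrees and are linearly independent by Lemma~\ref{lem_powers}.

Consider the spectral sequence of the action filtration, whose first page is
\[
 H^{-*}(W)\oplus\bigoplus_{T>0}SH_*^{=T}(W)
\]
and whose differential $d^p$ lowers the action by $p/q$. The product comes from filtered chain maps, so each $d^p$ is a derivation, as for divisor complements in \cite{GP}. The first page is commutative, hence so are all pages. In characteristic two, this gives $d^p(y^2)=0$ for every $y$ on the $p$-th page. By induction, $d^1,\ldots,d^p$ all vanish on $\bar s^{2^p}$.

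On the other hand, the bounds of Lemma~\ref{lem_degrees} also hold for $T=0$. So a nonzero differential from level $T$ to level $T-p/q$ requires
\[
 2IT-1\geq2I(T-p/q)-(2n-1),\qquad\text{i.e.}\qquad |I|\,p\leq q(n-1).
\]
Hence $d^p=0$ for $p>q(n-1)$. For $N=2^{q(n-1)}$, the class $\bar s^N$ is therefore a permanent cycle, so it has a lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_periodic}]
Let $W$ be the boundary connected sum of $W_1$ and $W_2$. Both $W$ and its boundary are simply-connected, and $c_1(W)=0$. By (C), we have $SH(W)\cong SH(W_1)\times SH(W_2)$ as graded rings. So $SH_0(W)$ contains an idempotent other than $0$ and $1$. By Proposition~\ref{prop_sign}(ii), every periodic form on $\dd W$ has $I>0$.

Such a form exists by assumption. By Proposition~\ref{prop_sign}(i), the part of $SH(W)$ in non-positive degrees is finite-dimensional. The same is then true for each factor $SH(W_i)$. By Proposition~\ref{prop_sign}(ii), no periodic form on $\dd W_i$ has $I\leq0$.
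\end{proof}

\begin{rmk}
In the presence of exceptional orbits, the proof of Proposition~\ref{prop_intro} breaks down even if $\bar s$ has a lift. Multiplication by the lift identifies $SH^{\geq0}(\Sigma)$ with $SH^{\geq1}(\Sigma)$, and this differs from $SH^{>0}(\Sigma)$ by the orbits of period less than one.
\end{rmk}

\section{Examples}\label{sec_examples}

\subsection{Sums of Brieskorn manifolds}

The Brieskorn manifold $\Sigma(a)$ is the link of the singularity $z_0^{a_0}+\cdots+z_n^{a_n}=0$. Let $n\geq3$ and $a_j\geq2$. We recall some facts from \cite{KvK}. The manifold $\Sigma(a)$ is simply-connected. Its Milnor fiber is a simply-connected Stein filling with $c_1=0$, and it has nonzero symplectic homology \cite[Theorem~6.3]{KvK}. The weighted circle action is a Reeb flow with
\[
 I=\operatorname{lcm}(a_0,\ldots,a_n)\Big(\sum_j\frac1{a_j}-1\Big).
\]

\begin{proof}[Proof of Corollary~\ref{cor_brieskorn}]
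Apply Theorems~\ref{thm_zoll} and~\ref{thm_periodic} to the two Milnor fibers. This gives the first two statements.

For the last one, let $a^{(\ell)}=(F_\ell,\ldots,F_{\ell+n})$ consist of consecutive Fermat numbers $F_k=2^{2^k}+1$. These are pairwise coprime, so $\Sigma(a^{(\ell)})$ is a homotopy sphere. By \cite[Remark~3.3.1]{BZ} and the computation preceding it, the sums $\Sigma(a^{(\ell)})\#\Sigma(a^{(\ell)})$ have distinct mean Euler characteristics for large $\ell$, and are pairwise non-contactomorphic. Since $\sum_k1/F_k<1$, none of them admits a periodic contact form. So none of them is a Brieskorn manifold.
\end{proof}

\subsection{Circle bundles over four-manifolds}

Let $(B,\omega)$ be a closed simply-connected symplectic four-manifold with $[\omega]$ integral and primitive, and let $\Sigma$ be its prequantization bundle. Then $\Sigma$ is simply-connected and $H_2(\Sigma;\ZZ)$ is free of rank $b_2(B)-1$. By \cite{Barden}, it is diffeomorphic to a connected sum of $b_2(B)-1$ bundles over $S^2$ with fiber $S^3$. Each of these bundles bounds a subcritical Stein domain.

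The Boothby--Wang contact structure admits no such decomposition. Suppose that it is a sum of two Liouville fillable contact manifolds. By Theorem~\ref{thm_zoll}, one summand is a $\ZZ_2$-homology sphere. This summand is also simply-connected with torsion-free homology, so it is diffeomorphic to $S^5$. Smooth surfaces of degree $d$ in $\mathbb{CP}^3$ give the Stein fillable examples $\Sigma(d,d,d,d)$, for which the number of smooth summands tends to infinity with $d$.

\subsection{Comparison with cotangent bundles of spheres}

Proposition~\ref{prop_intro} can be checked directly for $W=D^*S^n$ with $n\geq3$. By \cite[Section~4.4.1]{Uebele},
\[
 SH(S^*S^n)=\ZZ_2[a,u,u^{-1}]/(a^2),\qquad |a|=-n,\quad|u|=n-1,\quad s=u^2,
\]
and the Morse--Bott complex has zero differential. The classes of action zero are $1$, $u^{-1}$, $a$ and $au^{-1}$. Thus $SH^{\leq0}(S^*S^n)=\ZZ_2[a,u^{-1}]/(a^2)$, while $SH^{>0}(W)$ has the basis $u^k,au^k$ with $k\geq1$. Every nonzero submodule contains the class $au$, which has degree $-1$.

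\end{document}
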